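\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Notation}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cl}{\co_K^+/\co_K^{\times m}}

\title{Universal forms of degree $m$ in $m+2$ variables}
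\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of variables needed for a universal quadratic form over a totally real number field is unbounded as the field varies. We show that the opposite is true in higher degree. For each even $m\geq 4$, every totally real number field admits a totally positive definite form of degree $m$ in $m+2$ variables that represents all totally positive integers, while fewer than $m$ variables never suffice. More generally, every finite set compatible with homogeneity is the exact set of exceptions of some form in $m+2$ variables. Thus the analog of Kitaoka's conjecture fails in higher degree, and there is no finite criterion set even in a fixed rank.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 11E76, 11E12, 11P05, 11R80.
\end{abstract}

\section{Introduction}

By Lagrange's theorem, four variables are enough for a positive definite quadratic form to be \emph{universal}, i.e., to represent every positive integer. Three variables are not enough. The $290$-Theorem of Bhargava--Hanke \cite{bh} goes further and recognizes the universal forms by a finite \emph{criterion set} of integers. These results suggest two questions about any class of forms: how many variables does universality require, and can it be tested on a finite set?

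Over a totally real number field $K$, a universal form is required to be totally positive definite and to represent all of $\co_K^+$, the totally positive integers. Universal quadratic forms exist over every such field by the work of Hsia--Kitaoka--Kneser \cite{hkk}, and much of the subject is concerned with their \emph{minimal rank}. Blomer--Kala \cite{bk} discovered that it can be arbitrarily large, already over real quadratic fields. Yatsyna \cite{yat} recently found, in each degree $d\geq 2$, infinitely many fields over which it is at least a constant times the fourth root of the discriminant. In the same direction, Kala--Kominers--Oller--Yatsyna \cite{kkoy} proved Kitaoka's conjecture that only finitely many fields admit a universal ternary form. For criterion sets of quadratic forms over number fields, see \cite{kmvy}.

\medskip

This article is about \emph{$m$-ic forms}, i.e., homogeneous polynomials of even degree $m\geq 4$. Kala--Prakash \cite{kp} proved that universal $m$-ic forms exist over every $K$, and that they have no finite criterion set. They did this by constructing forms that miss a prescribed finite set, in a number of variables that depends on the set and on the field. Prakash \cite{pra} showed that a given form is universal over only finitely many extensions of a given degree. In \cite{pra2}, which is our starting point, he proved that finite criterion sets reappear if one restricts to diagonal forms.

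These works leave the minimal rank open. Waring's problem does not settle it. Sums of $m$th powers need at least $2^m-1$ variables to be universal over $\Z$. The circle method over number fields does give bounds independent of $K$, from Birch \cite{bir} and Ramanujam \cite{ram} to the recent $O(m\log m)$ of Davidson \cite{dav}, but only for elements of sufficiently large norm. It is the elements of small norm that force the rank up in the quadratic case, and they do so for diagonal $m$-ic forms as well: if $\sum a_ix_i^m$ is universal, then so is $\sum a_ix_i^2$.

One might therefore expect the minimal rank of a universal $m$-ic form to be unbounded as $K$ varies. Our main result says that it is bounded, and determines it up to an error of $2$.

\begin{theorem}\label{main1}
Let $m\geq 4$ be an even integer and $K$ a totally real number field. There exists a universal $m$-ic form over $K$ in $m+2$ variables. There is none in fewer than $m$ variables.
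\end{theorem}

So the count $m+2$, which for $m=2$ is Lagrange's, persists in all higher even degrees, and there it holds over all totally real fields. In particular, every totally real field has a universal quartic form in six variables. We know of no earlier bound that is independent of $K$. Even over $\Z$, the bound $m+2$ lies below the square-root barrier of $2m$ variables in the circle method.

The same number of variables suffices to prescribe the exceptions. Whether $\alpha\in\co_K^+$ is represented depends only on its class in $\cl$. We identify a set $\cA$ of classes with their union, and call it \emph{admissible} if
\begin{equation}\label{admissible}
\alpha\in\co_K^+,\quad \beta\in\co_K\setminus\{0\},\quad \alpha\beta^m\in\cA\qquad\Longrightarrow\qquad\alpha\in\cA .
\end{equation}
By homogeneity, the classes missed by an $m$-ic form make up an admissible set.

\begin{theorem}\label{main2}
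Let $m\geq 4$ be an even integer, $K$ a totally real number field, $\cA\subset\cl$ a finite admissible set, and $n\geq m+2$. There exists a totally positive definite $m$-ic form over $K$ in $n$ variables whose nonzero values are exactly the elements of $\co_K^+\setminus\cA$.
\end{theorem}

This is the theorem of Kala--Prakash \cite{kp} with a number of variables independent of $K$ and $\cA$. It follows that fixing the rank, unlike restricting to diagonal forms, does not bring back finite criterion sets.

\begin{corollary}\label{cor:main}
Let $m\geq 4$ be even, $K$ a totally real number field, $n\geq m+2$, and $\mathcal C\subseteq\cl$. The following are equivalent:
\begin{enumerate}
\item every totally positive definite $m$-ic form over $K$ in $n$ variables that represents all of $\mathcal C$ is universal;
\item $\mathcal C$ contains each of the infinitely many $m$th powerfree classes.
\end{enumerate}
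\end{corollary}

\begin{rem}
We do not decide whether $m$ or $m+1$ variables can suffice. One coefficient size in our construction comes from Duke's theorem and is ineffective.
\end{rem}

Let us explain the proof for $m=4$. The form is
\[
F=Ms^2+M^2y^2w^2+uw^3,\qquad s=q(z_1,z_2,z_3,u)+R^2y^2-kuw+\ell w^2,
\]
where $q$ is a positive definite quadratic form. The term $uw^3$ is indefinite, but it is negative only where $s$ is large, so $F$ is positive definite. On the hyperplane $w=1$, we treat $s$, $y$ and $u$ as free variables and solve $Ms^2+M^2y^2+u=\alpha$ greedily. An element $\alpha$ of small norm is reached with $s=y=0$ and $u=\alpha$. Thus all the small elements are represented on a single quadric, with no extra variables. This needs room for the square of a quadratic form, which is why it has no counterpart for $m=2$.

It then remains to choose $z_1,z_2,z_3$ so that $s$ takes the value we assigned to it. This is a representation problem for a ternary lattice coset, which we solve with Duke's theorem over number fields, as stated by Einsiedler--Lindenstrauss--Michel--Venkatesh \cite{elmv}. That theorem applies only to large targets. The key point is that increasing $k$ makes all the targets large at once, for every $\alpha$, without changing $q$. Hence no finite set of exceptions is left over. To create exceptions on purpose, we impose congruences on $k$ and $\ell$.

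Several of the ingredients have classical sources. Greedy subtraction of powers is the usual method for small integers in Waring's problem \cite{vw}. Prescribing a quadratic and a linear form simultaneously is the content of Cauchy's lemma on polygonal numbers \cite{nat}. Enforcing an equation by including its square in a polynomial is familiar from Putnam's work on value sets \cite{put}. Finally, prescribing a valuation at an auxiliary prime is a standard way of avoiding spinor exceptions, used over totally real fields in \cite{dav}.

\medskip

Sections \ref{S3} and \ref{S4} treat the ternary problem, and Section \ref{S5} contains the greedy expansion. We construct the form in Section \ref{S6}, determine its values in Section \ref{S7}, and deduce the results above in Section \ref{S8}.

\section{Preliminaries}

Throughout, $m=2h+4$ with an integer $h\geq 0$, and $K$ is a totally real number field of degree $d$.

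\subsection{Number fields}
We regard $K$ as a subset of $\R^d$ through its embeddings $\sigma_1,\dots,\sigma_d$, and a real number as a vector with equal coordinates. Products and square roots in $\R^d$ are taken coordinatewise, and $\xi\preceq\eta$ means that $\xi_\iota\leq\eta_\iota$ for all $\iota$. We write $\min\xi$ and $\max\xi$ for the least and the greatest coordinate of $\xi$, and $\|\xi\|$ for its supremum norm. The norm from $K$ to $\Q$ is denoted by $\N$.

\begin{lemma}\label{lem:basic}
There are constants $\kappa\geq1$ and $\lambda\geq 3$, depending only on $K$ and $m$, with the following properties.
\begin{enumerate}
\item For each $\xi\in\R^d$ and each positive integer $e$, every residue class of $\co_K$ modulo $e$ contains an element $x$ with $\|x-\xi\|\leq\kappa e$.
\item Every class in $\cl$ contains an element $\alpha$ with $\max\alpha\leq\lambda\min\alpha$.
\end{enumerate}
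\end{lemma}

\begin{proof}
Part (1) holds because $\co_K$ is a full lattice in $\R^d$. Part (2) holds because the logarithms of the $m$th powers of units form a full lattice in the hyperplane of vectors with coordinate sum $0$; see also \cite[Lemma 4.1]{pra2}.
\end{proof}

\begin{definition}
An element $\alpha\in\co_K^+$ is \emph{balanced} if $\max\alpha\leq\lambda\min\alpha$.
\end{definition}

Since $\N(\alpha)\geq1$, a balanced element satisfies $\alpha\succeq1/\lambda$.

\subsection[m-ic forms]{$m$-ic forms}
An $m$-ic form over $K$ of rank $n$ is a homogeneous polynomial $F\in\co_K[X_1,\dots,X_n]$ of degree $m$. It is \emph{totally positive definite} if each $\sigma_\iota(F)$ is positive on $\R^n\setminus\{0\}$. It \emph{represents} the elements of $F(\co_K^n)$, and it is \emph{universal} if it is totally positive definite and represents all of $\co_K^+$. An element of $\co_K$ is \emph{$m$th powerfree} if it is not divisible by the $m$th power of a non-unit.

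\subsection{Local theory}
Let $\co_\fp\subset K_\fp$ be the completions at a prime ideal $\fp$. A vector in $\co_\fp^n$ is \emph{primitive} if one of its coordinates is a unit. We use the following standard facts \cite[\S63 and \S92]{om}.

\begin{lemma}\label{lem:local}
If $\fp\mid2$, then every element of $1+8\co_\fp$ is the square of a unit. If $\fp\nmid 2$ and $Q$ is a unimodular quadratic form of rank at least $2$ over $\co_\fp$, then:
\begin{enumerate}
\item $Q$ represents every unit, and every unit is the spinor norm of an integral rotation of $Q$;
\item if $Q$ has rank $3$, or has rank $2$ and $-\det Q$ is a square, then $Q$ contains a hyperbolic plane, and so it represents every element of $\co_\fp$ by a primitive vector.
\end{enumerate}
\end{lemma}

\begin{note}
We fix once and for all a rational prime $r\equiv1\pmod 8$ that is unramified in $K$, and we put $R=4r$. Unless stated otherwise, the constants implied by $\ll$ and $O(\cdot)$ depend only on $K$, $m$ and $r$.
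\end{note}

\section{Representation by ternary cosets}\label{S3}

In this section, we derive from Duke's theorem a local--global principle for cosets of ternary lattices. For lattices over $\Z$, such a principle is due to Duke--Schulze-Pillot \cite{dsp}.

Let $Q$ be a totally positive definite ternary quadratic form over $\co_K$ whose determinant is a square in $K$. Then $(K^3,Q)$ is isometric to the trace zero subspace of a totally definite quaternion algebra $\mathbf B$, equipped with the reduced norm $\operatorname{nr}$. Conjugation identifies $\G=\mathbf{PB}^\times$ with $\mathrm{SO}(Q)$, and under this identification $\operatorname{nr}$ induces the spinor norm. Let $\A$ be the ring of adeles of $K$, and let $\G(\A)^+$ be the image in $\G(\A)$ of the elements of reduced norm $1$. It is a normal subgroup. For $Y\subseteq\G(\A)$, we write $[Y]$ for the image of $Y$ in the compact space $\G(K)\backslash\G(\A)$.

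The stabilizer of a nonzero vector $x\in K^3$ is a maximal torus $\T_x$. We have $\T_x(\A)=\A_E^\times/\A^\times$, where $E=K(\sqrt{-Q(x)})$. For $g\in\G(\A)$, the \emph{homogeneous toral set} $[\T_x(\A)g]$ carries a probability measure, namely the image of the Haar measure of $\T_x(K)\backslash\T_x(\A)$. Its \emph{discriminant} \cite[\S4]{elmv} is a product of local factors. The factor at $\fp$ measures the Lie algebra of $g_\fp^{-1}\T_xg_\fp$, which is the line spanned by $g_\fp^{-1}x$. The archimedean factors are bounded above and below because $Q$ is definite. Up to a factor that is bounded above and below in terms of $K$ and $Q$, the discriminant equals
\begin{equation}\label{disc}
\prod_\fp\frac{\|g_\fp^{-1}x\|_\fp^2}{|Q(x)|_\fp},
\end{equation}
where $|\cdot|_\fp$ is the normalized absolute value and $\|\cdot\|_\fp$ is the supremum norm on $K_\fp^3$.

The following general form of Duke's theorem \cite{duk} is the only deep result that we use. It is also stated in the introduction of \cite{bb}.

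\begin{theorem}[{\cite[Theorem 4.6]{elmv}}]\label{duke}
Let $\mu_1,\mu_2,\dots$ be the probability measures on a sequence of homogeneous toral sets in $\G(K)\backslash\G(\A)$ whose discriminants tend to infinity. Then every weak-$*$ limit of the $\mu_i$ is a probability measure invariant under $\G(\A)^+$.
\end{theorem}

\begin{proposition}\label{prop:coset}
Let $Q$ be as above, let $X$ be a coset of an $\co_K$-submodule of finite index in $\co_K^3$, and let $X_\fp$ be its closure in $\co_\fp^3$. Let $\fr\nmid2$ be a prime at which $Q$ is unimodular and $X_\fr=\co_\fr^3$. Suppose that $a\in\co_K^+$ satisfies:
\begin{enumerate}
\item the valuation of $a$ at $\fr$ is odd;
\item for every $\fp$, there is a primitive vector $x_\fp\in X_\fp$ with $Q(x_\fp)=a$.
\end{enumerate}
If $\N(a)$ is sufficiently large in terms of $K$, $Q$ and $X$, then $a\in Q(X)$.
\end{proposition}

\begin{proof}
Let $U_\fp\subset\G(K_\fp)$ be the group of rotations that preserve both $\co_\fp^3$ and $X_\fp$. Then $U=\G(K\otimes\R)\times\prod_\fp U_\fp$ is an open subgroup of $\G(\A)$.

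We first attach a toral set to an element $a$ satisfying (1) and (2). By the Hasse--Minkowski theorem, there is $x\in K^3$ with $Q(x)=a$. For almost all $\fp$, we may take $x_\fp=x$, and we put $g_\fp=1$. For the other $\fp$, Witt's theorem gives $g_\fp\in\G(K_\fp)$ with $g_\fp x_\fp=x$. With trivial archimedean components, this defines $g\in\G(\A)$. Let $\mu_a$ be the measure on $[\T_x(\A)g]$. Since each $x_\fp$ is primitive, the product \eqref{disc} equals $\N(a)$.

If $\mu_a([U])>0$, then $a\in Q(X)$. Indeed, in that case $\tau g=\gamma g'$ for some $\tau\in\T_x(\A)$, $\gamma\in\G(K)$ and $g'\in U$. Then
\[
\gamma^{-1}x=\gamma^{-1}\tau_\fp g_\fp x_\fp=g'_\fp x_\fp\in X_\fp
\]
for all $\fp$, so $\gamma^{-1}x\in X$.

Next, consider the homomorphism $\nu:\G(\A)\to\A^\times/K^\times\A^{\times2}$ induced by $\operatorname{nr}$. Every totally positive element of $K$ is a reduced norm from $\mathbf B$, so $\ker\nu=\G(K)\G(\A)^+$. Hence
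\[
\cW=\nu^{-1}(\nu(U))=\G(K)\,U\,\G(\A)^+
\]
is an open normal subgroup of $\G(\A)$, and it has finite index by compactness. By class field theory, $\nu(\T_x(\A))$ is the kernel of the quadratic character of $K(\sqrt{-a})/K$. By (1), this character is nontrivial on $\co_\fr^\times$, whose image lies in $\nu(U)$ by Lemma \ref{lem:local}. Therefore $\T_x(\A)$ maps onto the finite group $\G(\A)/\cW$, and
\begin{equation}\label{massW}
\mu_a([\cW])=[\G(\A):\cW]^{-1}.
\end{equation}

Suppose now that the proposition fails for a sequence $a_i$ with $\N(a_i)\to\infty$, so that $\mu_{a_i}([U])=0$ for all $i$. Let $\mu$ be a weak-$*$ limit of the $\mu_{a_i}$. As $[U]$ is open, we have $\mu([U])=0$. The compact set $[\cW]$ is covered by finitely many translates of $[U]$ by elements of $\G(\A)^+$, so Theorem \ref{duke} gives $\mu([\cW])=0$. But $[\cW]$ is open and closed, so this contradicts \eqref{massW}.
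\end{proof}

\section{A Cauchy lemma over number fields}\label{S4}

We now prescribe the value $t$ of a quaternary quadratic form together with the value $u$ of one of its variables. It will matter that $u$ may be an arbitrarily large multiple of $\sqrt t$, while the modulus $R^2$ in the congruence for $t$ stays fixed.

\begin{proposition}\label{prop:cauchy}
Let $P$ be a positive integer coprime to $R$, let $L$ be a positive multiple of $P$, and put
\begin{equation}\label{defq}
D=1+R^2L^2,\qquad q(z,u)=z_1^2+z_2^2+P^2z_3^2+R^2(u-Lz_1)^2 .
\end{equation}
There is a constant $N_0>0$, depending only on $K,r,P,L$, with the following property. If $t,u\in\co_K$ satisfy
\begin{enumerate}
\item $t\equiv r\pmod{R^2}$,
\item $t-R^2u^2$ is coprime to $P$,
\item $t-R^2u^2/D\succeq N_0$,
\end{enumerate}
then $q(z,u)=t$ for some $z\in\co_K^3$.
\end{proposition}

\begin{proof}
Completing the square gives
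\begin{equation}\label{square}
Dq(z,u)=(Dz_1-R^2Lu)^2+Dz_2^2+DP^2z_3^2+R^2u^2 .
\end{equation}
So we have to show that $a=Dt-R^2u^2$ lies in $Q(X)$, where
\[
Q(v)=v_1^2+Dv_2^2+DP^2v_3^2,\qquad X=\{v\in\co_K^3\mid v_1\equiv-R^2Lu\pmod D\}.
\]
The determinant of $Q$ is a square, and only finitely many cosets $X$ occur as $u$ varies. By (3), $a$ is totally positive and $\N(a)\geq N_0^d$. It therefore suffices to check the hypotheses of Proposition \ref{prop:coset}.

Note that $D$ is coprime to $RP$, and that $a\equiv r\pmod{R^2}$. Let $\fr$ be a prime above $r$. Then $Q$ is unimodular at $\fr$, we have $X_\fr=\co_\fr^3$, and $a$ has valuation $1$ at $\fr$.

It remains to find primitive local solutions, for which we use Lemma \ref{lem:local}. If $\fp\mid D$, then $-1\equiv(RL)^2\pmod\fp$, so $v_2^2+P^2v_3^2$ represents $t-R^2u^2$ primitively. Taking $v_1=-R^2Lu$, we get
\[
Q(v)=R^4L^2u^2+D(t-R^2u^2)=a.
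\]
For all other $\fp$, we have $X_\fp=\co_\fp^3$, and there are three cases.
\begin{itemize}
\item If $\fp\mid2$, then $a\equiv1\pmod8$ is the square of a unit.
\item If $\fp\mid P$, then $a\equiv t-R^2u^2\pmod\fp$ is a unit by (2). It is represented by $v_1^2+Dv_2^2$, necessarily primitively.
\item If $\fp\nmid2DP$, then $Q$ is unimodular of rank $3$, so it represents $a$ primitively.\qedhere
\end{itemize}
\end{proof}

\section{A greedy expansion}\label{S5}

This section contains all the archimedean estimates. We expand a balanced element greedily, and show that the digits are small enough for condition (3) of Proposition \ref{prop:cauchy}. One digit is allowed to move in a short interval; this will be used to secure condition (2). Define the quartic form
\[
\Gamma(x,y,w)=(x^2+yw)^2+x^2w^2 .
\]

\begin{proposition}\label{prop:greedy}
There are positive constants $M_0$, $C_0$ and $c_0\leq1/(2\lambda)$, depending only on $K$, $m$ and $r$, with the following property. Let $M,J,D,H$ be positive integers and $k,\ell\in\co_K$ such that
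\begin{equation}\label{sizes}
M\geq M_0,\quad D\geq C_0M^{2h+4}J^2,\quad H\geq8\lambda R^2M^{h+2}J^2,\quad k\succeq H,\quad \ell\preceq\frac H{4\lambda}.
\end{equation}
Let $\alpha\succeq2M^{h+2}J^2$ be balanced. Then there exist $S\in R^2\co_K$ and $x_1,y_1,\dots,x_h,y_h,y\in\co_K$ such that the following holds for each $j\in\{0,1,\dots,J\}$. If we put
\[
\varrho=S+DH^2,\qquad y_0=y+j,\qquad Y=y_0^2+\sum_{i=1}^h(x_i^2+y_i^2),
\]
and define $u\in\co_K$ by
\begin{equation}\label{expansion}
\alpha=MS^2\varrho^h+\sum_{i=1}^hM^{i+1}\Gamma(x_i,y_i,1)\varrho^{h-i}+M^{h+2}y_0^2+u,
\end{equation}
then
\begin{equation}\label{room}
S+ku-\ell-R^2Y-\frac{R^2u^2}D\succeq c_0H .
\end{equation}
\end{proposition}

\begin{proof}
Put $Z_0=DH^2$. The function $\varphi(x)=x^2(x+Z_0)^h$ is an increasing bijection of $[0,\infty)$. Define real numbers $s_*$ and $Z$ by
\[
M\varphi(s_*)=\max\alpha,\qquad Z=s_*+Z_0 .
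\]
By \eqref{sizes}, we have $Z\geq H\geq MJ^2$. We remove the terms of \eqref{expansion} one at a time. In Steps $i=0,\dots,h$, we construct balanced remainders $\beta_i$ with
\begin{equation}\label{invariant}
\|\beta_i\|\ll M^{i+1}Z^{h+1-i}.
\end{equation}
We stress that no implied constant depends on $M,J,D,H,k,\ell$ or $\alpha$.

\medskip
\emph{Step $0$.} Let $0\preceq\xi\preceq\alpha$, and let $s_\iota=\varphi^{-1}(\xi_\iota/M)\leq s_*$. By Lemma \ref{lem:basic}, there is $S\in R^2\co_K$ with
\[
s_\iota\leq\sigma_\iota(S)\leq s_\iota+2\kappa R^2\qquad\text{for all }\iota.
\]
Since $\varphi'(x)\leq(h+2)(x+Z_0)^{h+1}$, we obtain
\[
\|M\varphi(S)-\xi\|\leq E_0:=C_1MZ^{h+1},
\]
where $1\leq C_1\ll1$.

If $\min\alpha\geq4E_0$, we choose $S$ in this way for $\xi=\alpha-2E_0$, and we call the step \emph{active}. Otherwise we take $S=0$. Put $\beta_0=\alpha-M\varphi(S)$. In the active case, $E_0\preceq\beta_0\preceq3E_0$. In the other case, $\beta_0=\alpha$ and $\max\beta_0<4\lambda E_0$. Either way, $\beta_0$ is balanced and satisfies \eqref{invariant}.

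We have $S\succeq0$, and we claim that
\begin{equation}\label{rho}
\varrho\succeq c_1Z,\qquad\|\varrho\|\ll Z,
\end{equation}
where $c_1\in(0,1]$ depends only on $K,m,r$. The upper bound is clear. In the active case, $\xi\succeq\alpha/2$, so $\varphi(s_\iota)\geq\varphi(s_*)/(2\lambda)$. As $\varphi(\tau x)\leq\tau^2\varphi(x)$ for $0\leq\tau\leq1$, this gives $s_\iota\geq s_*/\sqrt{2\lambda}$, and the claim follows. In the other case, $Ms_*^2Z^h<4\lambda E_0$, so $s_*\ll Z^{1/2}$. Hence $Z\leq Z_0+O(Z^{1/2})$, and so $Z\ll Z_0=\varrho$.

\medskip
\emph{Step $i$, for $1\leq i\leq h$.} Put $W_i=M^{i+1}\varrho^{h-i}$. Let $0\preceq\xi\preceq\beta_{i-1}$ and $\eta=(\xi/W_i)^{1/2}$. By \eqref{invariant} and \eqref{rho}, we have $\|\eta\|\ll M^{-1/2}Z$. Choose $x_i\in\co_K$ within $\kappa$ of $\eta^{1/2}$, and then $y_i\in\co_K$ within $\kappa$ of $\eta-x_i^2$. Since $Z\geq M$, we get
\begin{equation}\label{digits}
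\|x_i\|,\ \|y_i\|\ll M^{-1/4}Z^{1/2}.
\end{equation}
Moreover, $\|x_i^2+y_i-\eta\|\leq\kappa$, so $\|\Gamma(x_i,y_i,1)-\eta^2\|\ll Z$. Therefore
\[
\|W_i\Gamma(x_i,y_i,1)-\xi\|\leq E_i:=C_{i+1}M^{i+1}Z^{h+1-i},
\]
where $1\leq C_{i+1}\ll1$.

If $\min\beta_{i-1}\geq4E_i$, the step is active, and we choose $x_i,y_i$ in this way for $\xi=\beta_{i-1}-2E_i$. Otherwise we take $x_i=y_i=0$. Put $\beta_i=\beta_{i-1}-W_i\Gamma(x_i,y_i,1)$. As in Step $0$, the element $\beta_i$ is balanced and satisfies \eqref{invariant}. After an active step, $\beta_i\succeq E_i\geq Z$, and an inactive step does not change the remainder. Consequently,
\begin{equation}\label{active}
\beta_h\succeq Z\quad\text{if at least one of Steps $0,\dots,h$ is active.}
\end{equation}

\medskip
\emph{Last step.} We now have $u=\beta_h-M^{h+2}y_0^2$, where $\|\beta_h\|\ll M^{h+1}Z$. Put
\[
\delta=\frac{c_1}{72\lambda R^2},\qquad E=\delta\sqrt{DZ},\qquad c_0=\frac{c_1\delta}4 .
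\]
Note that $4E\leq Z$ because $D\leq Z$. Also $E\geq1$ if $C_0\geq\delta^{-2}$. We distinguish two cases.

\smallskip
Suppose first that $\min\beta_h\geq4E$. Let $\eta=((\beta_h-2E)/M^{h+2})^{1/2}$, so that $\|\eta\|\ll M^{-1/2}Z^{1/2}$. Choose $y\in\co_K$ within $\kappa$ of $\eta$. For $0\leq j\leq J$, we have $\|y_0-\eta\|\ll J\leq M^{-1/2}Z^{1/2}$. Hence $y_0$ also satisfies the bound in \eqref{digits}, and
\[
\|u-2E\|=M^{h+2}\|y_0^2-\eta^2\|\ll M^{h+2}JZ^{1/2}.
\]
If $C_0$ is large enough, the left-hand side is at most $E$ by \eqref{sizes}. Thus $E\preceq u\preceq3E$. Since $u\succeq1$ and $\sqrt{DZ}\geq DH$, we get
\[
ku-\ell\succeq\tfrac12Hu\succeq\tfrac12\delta Z_0 .
\]
Together with $S\succeq0$ and \eqref{rho}, this gives
\[
S+ku-\ell\succeq\tfrac12\delta\varrho\succeq\tfrac12c_1\delta Z .
\]
On the other hand, $R^2u^2/D\preceq9R^2\delta^2Z\leq c_1\delta Z/8$. By \eqref{digits}, we also have $\|R^2Y\|\ll M^{-1/2}Z$, so $R^2Y\preceq c_1\delta Z/8$ if $M_0$ is large enough. The left-hand side of \eqref{room} is therefore $\succeq c_0Z\geq c_0H$.

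\smallskip
Suppose now that $\min\beta_h<4E$. By \eqref{active}, no step was active. So $S$ and all the $x_i,y_i$ vanish, $\beta_h=\alpha$, and $Z\leq Z_0/c_1$ by \eqref{rho}. We take $y=0$. Then $Y=j^2$ and $u=\alpha-M^{h+2}j^2$, so that
\[
1\preceq u\preceq4\lambda E\leq4\lambda\delta c_1^{-1/2}DH\leq\frac{DH}{4R^2}.
\]
Hence $\ell$ and $R^2u^2/D$ are both $\preceq Hu/4$. The left-hand side of \eqref{room} is therefore $\succeq H/2-R^2J^2\geq H/4\geq c_0H$.
\end{proof}

\section{Construction of the form}\label{S6}

In this section and the next, we fix a finite admissible set $\cA\subset\cl$. Let $B$ be a positive integer with $\N(\alpha)\leq B$ for all $\alpha\in\cA$. For Theorem \ref{main1} alone, one may take $\cA=\emptyset$; then $\Omega=\emptyset$ and $P=1$ below.

\subsection{Choice of parameters}
The following set will contain all the ratios $u/w$ at which our form could take a value in $\cA$:
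\[
\Omega=\left\{\frac{\alpha}{w^m}\ \middle|\ \alpha\in\cA,\ w\in\co_K\setminus\{0\},\ w^{m-1}\mid\alpha,\ \frac\alpha{w^m}\succeq\frac1{16\lambda}\right\}.
\]

\begin{lemma}\label{lem:omega}
The set $\Omega$ is finite, $B!\,\Omega\subset\co_K$, and $\Omega\cap\co_K\subseteq\cA$.
\end{lemma}

\begin{proof}
Let $\theta=\alpha/w^m\in\Omega$. Then $w\theta\in\co_K$ and $|\N(w)|\leq B$, so $B!\,\theta\in\co_K$. Since $\N(\theta)\leq B$ and $\theta\succeq1/(16\lambda)$, we have $\|\theta\|\leq B(16\lambda)^{d-1}$. Hence $\Omega$ is finite. The last claim follows from \eqref{admissible}.
\end{proof}

We now choose the parameters, in the following order. Each depends only on the earlier ones.

\begin{enumerate}
\item[(a)] Put $J=4d|\Omega|+1$, and choose an integer $M\geq\max(M_0,B+2)$. Let $\mathcal S$ be the finite set of balanced elements $\alpha\notin\cA$ with $\min\alpha<2M^{h+2}J^2$.

\item[(b)] For each $\theta\in\Omega$, choose a prime $p_\theta\equiv3\pmod4$ that splits completely in $K$. There are infinitely many such primes by the Chebotarev density theorem, since the Galois closure of $K$ does not contain $\sqrt{-1}$. We take the $p_\theta$ distinct and larger than $M$, $J$ and $R$. By Lemma \ref{lem:omega}, $\theta$ is integral at $p_\theta$ and $\theta\notin\mathcal S$. So we may also require that
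\begin{equation}\label{smallunit}
\alpha-\theta\text{ is a unit at all primes above }p_\theta\qquad(\alpha\in\mathcal S).
\end{equation}
Put $P=\prod_{\theta\in\Omega}p_\theta$.

\item[(c)] Choose a positive multiple $L$ of $P^2$ such that $D=1+R^2L^2\geq C_0M^{2h+4}J^2$. Let $q$ and $N_0$ be as in Proposition \ref{prop:cauchy}.

\item[(d)] Choose an integer $H\geq\max(8\lambda R^2M^{h+2}J^2,\ 16\lambda\kappa R^2P^2,\ N_0/c_0)$.

\item[(e)] By the Chinese remainder theorem and Lemma \ref{lem:basic}, choose $k,\ell\in\co_K$ with
\begin{equation}\label{klsize}
H\preceq k\preceq2H,\qquad\frac H{8\lambda}\preceq\ell\preceq\frac H{4\lambda},
\end{equation}
which satisfy the congruences
\begin{align}
k&\equiv0,&\ell&\equiv-r&&\pmod{R^2},\label{congR}\\
k&\equiv2R^2\theta,&\ell&\equiv R^2\theta^2+p_\theta&&\pmod{p_\theta^2}\qquad(\theta\in\Omega).\label{congP}
\end{align}
\end{enumerate}
In particular, \eqref{sizes} holds, and $k,\ell\succeq1$.

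\subsection{Definition and positivity}
We use the $2h+6=m+2$ variables
\[
w,\quad u,\quad z_1,z_2,z_3,\quad y_0,\quad x_1,y_1,\dots,x_h,y_h .
\]
In these variables, define the quadratic forms
\[
Y=y_0^2+\sum_{i=1}^h(x_i^2+y_i^2),\qquad s=q(z,u)+R^2Y-kuw+\ell w^2,\qquad\rho=s+DH^2w^2,
\]
and the $m$-ic form
\begin{equation}\label{defF}
F=Ms^2\rho^h+\sum_{i=1}^hM^{i+1}\Gamma(x_i,y_i,w)\rho^{h-i}w^{2i}+M^{h+2}y_0^2w^{m-2}+uw^{m-1}.
\end{equation}
We also put
\begin{equation}\label{defFstar}
F^*=(M-1)s^2\rho^h+\sum_{i=1}^hM^{i+1}\Gamma(x_i,y_i,w)\rho^{h-i}w^{2i}+M^{h+2}y_0^2w^{m-2}.
\end{equation}

\begin{lemma}\label{lem:positive}
Fix an embedding of $K$ into $\R$. At every nonzero point of $\R^{m+2}$, the following hold.
\begin{enumerate}
\item We have $\rho>0$ and $\rho\geq w^2$. In particular, all the summands in \eqref{defFstar} are nonnegative.
\item If $s=0$, then $w\neq0$ and $u/w\geq1/(16\lambda)$.
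\item We have $F\geq F^*$ and $F>0$.
\end{enumerate}
In particular, $F$ is totally positive definite.
\end{lemma}

\begin{proof}
When $w=0$, the form $s=\rho$ is positive definite in the remaining variables. In general, \eqref{square} gives $q(z,u)\geq R^2u^2/D$, so
\[
s\geq\frac{R^2u^2}D-kuw+\ell w^2\geq\left(\ell-\frac{k^2D}{4R^2}\right)w^2\geq(1-DH^2)w^2 .
\]
This proves (1). If $s=0$, then $w\neq0$ and $kuw\geq\ell w^2$, so (2) follows from \eqref{klsize}.

For (3), note that $F-F^*=s^2\rho^h+uw^{m-1}$. This is clearly nonnegative when $uw\geq0$. When $uw<0$, we have $s\geq|uw|+w^2$, and so
\[
s^2\rho^h\geq|uw|\,w^2\cdot w^{2h}=|uw^{m-1}| .
\]
Hence $F\geq F^*$. If $s\neq0$, then $F^*>0$ by (1). If $s=0$, then $F\geq uw^{m-1}>0$ by (2).
\end{proof}

\section{The value set}\label{S7}

We now show that the nonzero values of $F$ are exactly the elements of $\co_K^+\setminus\cA$.

\begin{proposition}\label{prop:miss}
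The form $F$ represents no element of $\cA$.
\end{proposition}

\begin{proof}
Suppose that $F$ takes the value $\alpha\in\cA$ at a point of $\co_K^{m+2}$. This point is nonzero. By Lemma \ref{lem:positive}, each summand of \eqref{defFstar} is $\preceq\alpha$. Each is also a rational integer $\geq M-1$ times an element of $\co_K^+\cup\{0\}$. As $(M-1)^d>B\geq\N(\alpha)$, all the summands vanish.

Lemma \ref{lem:positive} now gives $s=0$ and $w\neq0$. It follows that $y_0=0$ and $\Gamma(x_i,y_i,w)=0$, whence $x_i=y_i=0$ for all $i$. Thus $Y=0$ and $\alpha=uw^{m-1}$. By Lemma \ref{lem:positive}(2), the ratio $\theta=u/w=\alpha/w^m$ belongs to $\Omega$.

Let $p=p_\theta$, and let $\fq$ be a prime above $p$, so that $\co_\fq=\Z_p$. Since $|\N(w)|\leq B<p$, the element $w$ is a unit at $\fq$. Using $p\mid P$, $p^2\mid L$ and \eqref{congP}, we find
\[
0=s\equiv z_1^2+z_2^2+R^2(u-\theta w)^2+pw^2=z_1^2+z_2^2+pw^2\pmod{p^2\Z_p}.
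\]
As $p\equiv3\pmod4$, this forces $z_1\equiv z_2\equiv0\pmod{p\Z_p}$. Then $pw^2\in p^2\Z_p$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:hit}
The form $F$ represents every element of $\co_K^+\setminus\cA$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic} and homogeneity, it is enough to represent a balanced element $\alpha\notin\cA$. We do this with $w=1$.

We claim that there are $S\in R^2\co_K$ and $u,y_0,x_1,y_1,\dots,x_h,y_h\in\co_K$ that satisfy \eqref{expansion} and \eqref{room}, and such that
\begin{equation}\label{unit}
f_\theta:=S-R^2Y-R^2(u-\theta)^2\text{ is a unit at all primes above }p_\theta\qquad(\theta\in\Omega).
\end{equation}

Suppose first that $\alpha\in\mathcal S$. Take $u=\alpha$, and let $S$ and all the $x_i,y_i$, including $y_0$, be zero. Then \eqref{expansion} is trivial, and \eqref{unit} is \eqref{smallunit}. We have $1/\lambda\preceq\alpha\preceq2\lambda M^{h+2}J^2$, so $\ell$ and $R^2\alpha^2/D$ are both $\preceq H\alpha/4$. The left-hand side of \eqref{room} is therefore $\succeq H\alpha/2\succeq H/(2\lambda)\geq c_0H$.

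Suppose next that $\alpha\notin\mathcal S$, so that $\alpha\succeq2M^{h+2}J^2$. Proposition \ref{prop:greedy} gives a solution of \eqref{expansion} and \eqref{room} for each $j\in\{0,\dots,J\}$. Only $y_0=y+j$ and $u$ depend on $j$, and $u+M^{h+2}y_0^2$ is constant. Hence $f_\theta$ is a polynomial in $j$ of degree $4$, integral at $p_\theta$, with leading coefficient $-R^2M^{2h+4}$. Since $p_\theta$ exceeds $M$, $R$ and $J$, each of the $d$ primes above $p_\theta$ divides $f_\theta$ for at most four of our values of $j$. In total, at most $4d|\Omega|<J$ values are excluded. Any remaining value gives \eqref{unit}, and the claim is proved.

Now put
\[
t=S+ku-\ell-R^2Y .
\]
By \eqref{congR}, we have $t\equiv r\pmod{R^2}$. By \eqref{congP}, we have $t-R^2u^2\equiv f_\theta\pmod{p_\theta}$, so $t-R^2u^2$ is coprime to $P$ by \eqref{unit}. By \eqref{room}, we have $t-R^2u^2/D\succeq c_0H\geq N_0$. Proposition \ref{prop:cauchy} therefore provides $z\in\co_K^3$ with $q(z,u)=t$.

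At the resulting point of $\co_K^{m+2}$, where $w=1$, we have $s=S$ and $\rho=S+DH^2=\varrho$. Comparing \eqref{defF} with \eqref{expansion}, we conclude that $F=\alpha$ there.
\end{proof}

\section{Minimal rank and criterion sets}\label{S8}

\subsection{Prescribed exceptions}

\begin{proof}[Proof of Theorem \ref{main2}]
For $n=m+2$, the form \eqref{defF} has the required properties by Lemma \ref{lem:positive} and Propositions \ref{prop:miss} and \ref{prop:hit}. For $n>m+2$, add to $F$ the terms $MX_1^m+\dots+MX_{n-m-2}^m$ in new variables. If one of the new variables is nonzero, then the value has norm at least $M^d>B$, so it lies outside $\cA$. The set of values is therefore unchanged.
\end{proof}

\subsection{Minimal rank}

\begin{proof}[Proof of Theorem \ref{main1}]
The existence is Theorem \ref{main2} for $\cA=\emptyset$. For the lower bound, let $F$ be any universal $m$-ic form of rank $n$, and let $T$ be large. There are $\gg T^d$ elements $\alpha\in\co_K^+$ with $\|\alpha\|\leq T$. As $F$ is totally positive definite, every coordinate $x_i$ of a vector representing such an $\alpha$ satisfies $\|x_i\|\ll_FT^{1/m}$. There are $\ll_FT^{dn/m}$ such vectors. Letting $T\to\infty$, we get $n\geq m$.
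\end{proof}

\subsection{Criterion sets in a fixed rank}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By induction on the norm, every element of $\co_K^+$ is an $m$th power times an $m$th powerfree element of $\co_K^+$. Hence (2) implies (1). Conversely, let $\alpha\notin\mathcal C$ be an $m$th powerfree class. The set $\{\alpha\}$ is admissible, so Theorem \ref{main2} gives a form in $n$ variables that misses exactly this class. That form represents all of $\mathcal C$ and is not universal. Finally, the rational primes that are unramified in $K$ give infinitely many $m$th powerfree classes.
\end{proof}

\begin{rem}
Two questions remain. The first is whether $m+1$ variables always suffice. The second is how many variables a \emph{nonsingular} universal form needs, since the form \eqref{defF} is singular along the complex quadric $s=w=0$.
\end{rem}

\end{document}
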